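# Unlearning under Limited Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** I ask whether a learner with limited memory must sometimes abandon a correct hypothesis. In Gold's model of learning in the limit, such U-shapes can always be avoided when the learner remembers everything. They can also be avoided when it remembers only its last hypothesis. The question was left open for three standard models in between, in which the learner also stores a few examples, asks whether given examples have appeared, or counts its observations. I show that U-shapes are necessary in all three. One stored example, one query per step, or a counter makes it possible to learn a class that no learner of the same kind learns without a U-shape, even with any fixed number of stored examples or queries.

**Keywords:** Learning in the limit, U-shaped learning, bounded example memory, feedback, counters

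## 1 Introduction

Children often say "went", then "goed", and then "went" again (Marcus et al., 1992). This pattern of learning, unlearning and relearning is called a U-shape. It looks wasteful, since the learner gives up an answer that was already right. Could the same things always be learned without the detour?

Gold's (1967) model makes the question precise. A learner sees the members of a language one at a time and must eventually settle on a grammar for it. U-shapes are *necessary* for a kind of learner if some class of languages can be learned by that kind, but only by sometimes replacing a correct grammar with an incorrect one.

The answer is known at the two extremes of memory. A learner that retains all of its data never needs a U-shape (Baliga et al., 2008). Neither does an *iterative* learner, which retains only its last conjecture (Case and Moelius, 2008). Three standard models lie between them, each adding one resource to the iterative learner:

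1. *Bounded example memory:* the learner may store $n$ past examples.
2. *Feedback:* at each step it may ask, of $n$ examples, whether they have already appeared.
3. *A counter:* it knows how many items it has read.

Carlucci et al. (2007) left the question open for the first two models, and Case and Moelius (2008) posed it for the third. I know of no earlier solution to any of them.

This paper shows that U-shapes are necessary in all three models, and in the first two for every $n\ge1$. The necessity of U-shapes is therefore not monotone in memory. It is absent for iterative learners, appears with a single unit of any of the three resources, and is absent again with perfect recall.

To illustrate, suppose that a learner ignores some of the examples it sees. Two different histories can then leave it in the same state. If one of them leads to a language $L$ without further revision, the learner's current conjecture must be $L$ after both. The other history may continue, using only members of $L$, in a way that forces a different conjecture. A purely iterative learner can escape this trap by treating later examples as if they had come earlier. Each of the three resources makes learnable some classes for which this escape is closed.

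Section 2 gives the definitions. Sections 3, 4 and 5 treat stored examples, feedback and counters, and Section 6 concludes. All proofs are in Appendix A.

### 1.1 Related Literature

The closest papers are Carlucci et al. (2007), who began the study of U-shapes under memory limits, and Case and Moelius (2008), who settled the iterative case. Carlucci and Case (2013) survey the subject. Iterative and feedback learning go back to Wiehagen (1976), and bounded example memory to Lange and Zeugmann (1996). Case et al. (1999) study feedback with $n$ queries, and Kötzing (2014) compares different kinds of counters.

Several necessity results are known for other models. Case and Kötzing (2010a) show that U-shapes are necessary for learners with three memory states and for *memoryless* learners with one feedback query. Those learners cannot consult their previous conjecture. The learners here can, which gives them a notebook of unbounded size, provided that they eventually stop writing in it. Case and Kötzing (2010b) study the stronger requirement that a correct conjecture never be changed even syntactically. Kötzing and Seidel (2020) show that U-shapes are unnecessary for learners that use finitely many states on each text. Kleinberg et al. (2026) study bounded memory in the related setting of language generation.

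The proofs use standard tools of this literature: the locking sequences of Blum and Blum (1975), padding, and diagonalization with one construction per rival learner. Moving an ignored example to an earlier place in the text is an idea I take from Case and Moelius (2008), who use it to remove U-shapes. Here it helps to force them.

## 2 Setup

### 2.1 Texts and Learners

Let $W_0,W_1,\ldots$ be the standard numbering of the recursively enumerable subsets of $\mathbb N$, called *languages*. If $W_e=L$, then $e$ is an *index* for $L$.

Data are sequences of *examples* (numbers) and *pauses* $\#$. Write $\operatorname{ct}(\sigma)$ for the set of examples in a sequence $\sigma$. A *text* for $L$ is an infinite sequence $T$ with $\operatorname{ct}(T)=L$.

**Definition 1.** A *learner* is a program whose state $(e,S)$ consists of a conjecture $e\in\mathbb N\cup\{?\}$ and a finite set $S$ of stored examples. The initial state is $(?,\emptyset)$. On reading an item $x$, the learner does the following.

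1. It computes a finite set of *queries* from $(e,S,x)$.
2. It is told which of the queried numbers occurred earlier in the data.
3. From $(e,S,x)$ and these answers, it computes a new state $(e',S')$ with $S'\subseteq(S\cup\{x\})\setminus\{\#\}$.

These computations may diverge, and a learner is *total* if they never do. Write $N(\sigma)$ for the conjecture of learner $N$ after $\sigma$.

The learner *learns* $L$ if, on every text for $L$, it is defined at every step and its conjectures converge to a single index for $L$. The stored set need not converge. It learns a class if it learns every member.

### 2.2 Limits on Memory

The following symbols denote the collections of classes learnable under each restriction.

- $\mathbf{Bem}_n$: at most $n$ stored examples and no queries.
- $\mathbf{Fb}_n$: no stored examples and at most $n$ queries per step.
- $\mathbf{ItCtr}$: no stored examples and no queries, but the learner is given the number $t$ together with the $t$-th item.

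Iterative learning is $\mathbf{Bem}_0=\mathbf{Fb}_0$.

Every language has infinitely many indices, which can be generated effectively. A learner can therefore encode finite *notes* in its conjecture. Convergence requires the notes to stop changing.

### 2.3 U-Shapes

**Definition 2.** A learner $N$ is *U-shaped on* $L$ if there are a finite sequence $\sigma'$ with $\operatorname{ct}(\sigma')\subseteq L$ and a prefix $\sigma$ of it such that $N(\sigma)$ is an index for $L$ and $N(\sigma')$ is an index for another language.

Such a $\sigma'$ extends to a text for $L$. If $N$ learns $L$, it is right, then wrong, then right again on that text.

A learner learns a class *without U-shapes* if it learns the class and is U-shaped on none of its members. The prefix $\mathbf{NU}$ adds this requirement to a criterion. Case and Moelius (2008) proved that $\mathbf{NUBem}_0=\mathbf{Bem}_0$.

## 3 Stored Examples

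The first result applies to far more powerful rivals than those with bounded memory.

**Definition 3.** A learner is *forgetful* if there are functions $g,q:\mathbb N\to\mathbb N$, with $t-g(t)\to\infty$, such that the following holds. At any step after which it has seen exactly $t$ distinct examples, it asks at most $q(t)$ queries and ends with at most $g(t)$ stored examples.

Neither function need be computable, and $q$ may grow arbitrarily fast.

**Theorem 1.** *Some class is learned by a total learner that stores one example and asks no queries, but is learned without U-shapes by no forgetful learner.*

**What one example can detect.** Certain pairs of examples are *linked*. A learner that stores the largest example seen so far always notices a linked pair formed by the two largest members of a language. It may miss the same pair in a language that has a larger member. The class contains languages $K\subsetneq L$ that differ in this way.

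**Why the rival is trapped.** Every forgetful rival misses some linked pair. It must then already conjecture $L$ on data that could equally belong to $K$. Presenting the rest of $K$ makes it abandon $L$.

**How much memory is too little.** A learner that keeps all but $\log\log t$ of its $t$ examples, and also asks $2^t$ queries per step, is forgetful. Almost perfect recall therefore does not remove U-shapes, although perfect recall does.

## 4 Feedback

**Theorem 2.** *Some class is learned by a total learner that asks one query per step and stores no examples, but belongs to $\mathbf{NUFb}_n$ for no $n$.*

**What one query can detect.** There are *targets* and *pointers*, and each pointer names one target. The learner ignores targets until it sees its first pointer or another special example. From then on it records targets, and asks of each pointer whether its target has appeared. A pointer and its target are thus noticed together in every order of presentation.

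**Why the rival is trapped.** A rival can be made to overlook targets in one phase of a text and pointers in a later phase. This forces an early conjecture to be correct for a language $L$ containing examples the rival has not recorded. Later, on data from $L$, the rival must overlook some pointer together with its target, or else fail to converge. Its conjecture at that point must describe a different language, which contains the overlooked pair.

## 5 Counters

**Theorem 3.** *Some class is learned by a total iterative learner with a counter, but is learned without U-shapes by no iterative learner with a counter.*

**What a counter can detect.** At time $t$, a learner knows that it has missed at most $t$ examples. If a language contains more than $t$ pieces of evidence, at least one of them is still to come. The learner can thus use an example that arrives early to rule out later surprises. A rival that receives the same example late cannot, because all the evidence may already have passed.

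Every learner with a fixed bound on stored examples and queries is forgetful, so the three theorems answer the three questions.

**Corollary 1.** *For every $n\ge1$,*
$$
\mathbf{NUBem}_n\subsetneq\mathbf{Bem}_n,\qquad
\mathbf{NUFb}_n\subsetneq\mathbf{Fb}_n,\qquad
\mathbf{NUItCtr}\subsetneq\mathbf{ItCtr}.
$$
*Moreover, $\mathbf{Bem}_1\not\subseteq\bigcup_n\mathbf{NUBem}_n$ and $\mathbf{Fb}_1\not\subseteq\bigcup_n\mathbf{NUFb}_n$.*

## 6 Conclusion

Each of the three standard extensions of iterative learning gains part of its power from abandoning correct conjectures. For stored examples and for feedback, no fixed increase in the resource makes up for forbidding this.

The separating classes are built by diagonalization, so the results do not say whether the same happens for familiar classes of grammars. Theorem 2 also leaves open the case of a rival with no fixed bound on its queries.

## A Appendix: Proofs

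**Conventions.** Examples are tagged finite objects, coded effectively as numbers. In each proof, $N_0,N_1,\ldots$ is an effective list of all learners of the relevant kind.

Each construction is a program with a parameter, so indices for the sets it enumerates can be computed from that parameter. Searches are dovetailed. If a search or a needed computation never ends, the construction enumerates nothing more.

**Partial learners.** Each proof defines a class $\mathcal L$ of sets of *ordinary* examples. For every finite set $F$ of ordinary examples, introduce a new example $d_F$, and let
$$
\mathcal L^+=\mathcal L\cup\{F\cup\{d_F\}:F\text{ a finite set of ordinary examples}\}.
$$

**Lemma 1.** *If a total learner of one of the three kinds learns $\mathcal L$, then a total learner with the same resources learns $\mathcal L^+$. Every learner of $\mathcal L^+$ is defined on all finite sequences of ordinary examples and pauses.*

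*Proof.* Run the given learner until some $d_F$ appears, and from then on output a fixed index for $F\cup\{d_F\}$. For the second statement, every such sequence begins a text for some $F\cup\{d_F\}$. ∎

In each theorem the separating class is $\mathcal L^+$. It therefore suffices to give a total learner for $\mathcal L$, and to show that every rival learning $\mathcal L^+$ is U-shaped on a member of $\mathcal L$. Rivals are defined on all the sequences considered below.

I also use the following result.

**Lemma 2** (Blum and Blum, 1975). *Suppose $N$ learns $L$ and $\operatorname{ct}(\sigma)\subseteq L$. Then $\sigma$ has a finite extension $\tau$ with $\operatorname{ct}(\tau)\subseteq L$ such that $N(\tau\eta)=N(\tau)$ for every finite $\eta$ with $\operatorname{ct}(\eta)\subseteq L$.*

Such a $\tau$ is a *locking sequence* for $L$.

### A.1 Proof of Theorem 1

#### Stage 1, the class

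Ordinary examples are pairs $\langle c,u\rangle$. Fix $c$, write $u$ for $\langle c,u\rangle$, and order these examples by $u$.

Call $u<v$ *linked* if the coefficient of $2^u$ in the binary expansion of $v$ is $1$. This is the graph of Rado (1964). It has the following extension property.

> (E) For finite sets $A'\subseteq A$, there are arbitrarily large $v$ linked to every member of $A'$ and to no other member of $A$.

Indeed, take $v=2^z+\sum_{u\in A'}2^u$ for large $z$. Call a set *free* if it contains no linked pair.

The construction for $c$ keeps a sequence $\rho$, initially empty, and enumerates $\operatorname{ct}(\rho)$ into a set $L_c$. It searches for a finite sequence $\beta$ of one of two types.

- **Type A.** The set $\operatorname{ct}(\rho\beta)$ is free, and $N_c(\rho\beta)\ne N_c(\rho)$.
- **Type B.** The set $\operatorname{ct}(\rho\beta)$ contains exactly one linked pair $u<v$. Both exceed every member of $\operatorname{ct}(\rho)$, and $\beta$ contains an example larger than $v$. Moreover, $N_c(\rho\beta)=N_c(\rho)$, and $N_c$ has the same state after $\rho\beta$ and after $\rho\beta\#$.

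On finding type A, it replaces $\rho$ by $\rho\beta$ and searches again. On finding type B, it enumerates $\operatorname{ct}(\beta)$ into $L_c$, enumerates
$$
K_c=\operatorname{ct}(\rho)\cup\{u,v\},
$$
and halts.

Let $\mathcal L$ contain every $L_c$, and also $K_c$ whenever the construction for $c$ halts.

#### Stage 2, one stored example suffices

The learner $M$ conjectures $\emptyset$ until the first example reveals $c$. It ignores examples with any other first coordinate. It then conjectures $L_c$ and stores the largest example seen so far.

If it reads an example linked to the stored one, it notes the larger of the two and switches to $K_c$. If it later reads an example larger than the noted one, it returns to $L_c$ forever. This learner is total.

If the construction does not halt, $L_c$ is free and $M$ never switches. Suppose it halts with the pair $u<v$.

- On a text for $K_c$, the examples $u,v$ are the two largest and form the only linked pair. When the second of them first appears, the other is stored. So $M$ switches to $K_c$ and stays there.
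- On a text for $L_c$, either $M$ never switches, or it switches while storing $u$ or $v$. In the second case no example larger than $v$ has yet appeared. One appears later, and $M$ returns to $L_c$.

Thus $M$ learns $\mathcal L$.

#### Stage 3, every search succeeds

Let $N=N_c$ be a forgetful learner of $\mathcal L^+$, with bounds $g$ and $q$.

**Claim.** *If no sequence of type A exists for the current $\rho$, then one of type B exists.*

*Proof.* Put $h=N(\rho)$ and $s=|\operatorname{ct}(\rho)|$. By assumption, the conjecture remains $h$ on every extension of $\rho$ with free content. Since $t-g(t)\to\infty$, we can choose $m$ with $g(s+m)<m$. Set
$$
r=s+m+3,\qquad q^*=\max_{t\le s+m+2}q(t),\qquad
R=(r+2)q^*,\qquad B=(2R+2)\,m\,2^{s+m}.
$$

By (E), choose disjoint sets $P_1,\ldots,P_m$ of size $B$, lying above $\operatorname{ct}(\rho)$, such that $\operatorname{ct}(\rho)\cup P$ is free, where $P=\bigcup_iP_i$.

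For each $\alpha\in P_1\times\cdots\times P_m$, the learner stores fewer than $m$ examples after $\rho\alpha$. Hence some entry $\alpha_p$ is not stored. Associate with $\alpha$ the least such $p$, the other $m-1$ entries, and the stored set.

There are $B^m$ sequences $\alpha$ and at most $mB^{m-1}2^{s+m}$ associated triples. So some triple is shared by at least $2R+2$ sequences. We obtain a position $p$, a set $C\subseteq P_p$ of size $2R+2$, and sequences $\alpha[u]$ for $u\in C$, with two properties:

- the sequences agree outside position $p$, where $\alpha[u]$ has the entry $u$;
- all the sequences $\rho\alpha[u]$ lead to the same state $(h,S)$.

Split $C$ into sets $C_0,C_1$ of size $R+1$. By (E), choose $v$ above $P$ whose links in $\operatorname{ct}(\rho)\cup P$ are exactly $C_1$. Choose $w>v$ with no links in $\operatorname{ct}(\rho)\cup P\cup\{v\}$. Put $\theta=v\,w\,\#^r$.

Simulate $N$ on $\theta$ from state $(h,S)$. Answer "no" to queries in $C$. Answer other queries truthfully, which gives the same answers for all the histories $\rho\alpha[u]$. As long as $u\in C$ has not been queried, the simulation agrees with the actual run following $\rho\alpha[u]$.

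The simulation is defined throughout and asks at most $R$ queries. To see this, suppose its first $i<r+2$ steps asked at most $iq^*$ queries. Some member of $C_0$ is unqueried, so the next query set is that of an actual run and has size at most $q^*$. Some member of $C_0$ is still unqueried after this set is asked, so the next state is also that of an actual run.

Now choose $u_0\in C_0$ and $u_1\in C_1$ that are never queried. The content of $\rho\alpha[u_0]\theta$ is free, so the simulated conjecture is always $h$. The same simulation is the actual run following $\rho\alpha[u_1]$.

After $w$, the stored set has at most $s+m+2$ members, and it can only shrink on pauses. One of the $r$ pauses therefore leaves the state unchanged. Stopping just before that pause gives
$$
\beta=\alpha[u_1]\,v\,w\,\#^i.
$$
The only linked pair in $\rho\beta$ is $u_1<v$, so $\beta$ has type B. ∎

#### Stage 4, the U-shape

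If type A were found infinitely often, the limit of $\rho$ would be a text for $L_c$ on which $N$ does not converge. By the claim, the construction therefore halts, with some $\rho$ and $\beta$.

The pause after $\rho\beta$ changes neither the state nor the set of examples seen, so the same is true of every later pause. Hence $N$ converges to $N(\rho)$ on the text $\rho\beta\#^\infty$ for $L_c$. Thus $N(\rho)$ is an index for $L_c$.

On the other hand, $\rho$ begins a text for $K_c$, on which $N$ eventually outputs an index for $K_c$. Since $K_c\subsetneq L_c$, the learner is U-shaped on $L_c$. ∎

### A.2 Proof of Theorem 2

Here the learners $N_c$ store no examples. Write $Q(e,x)$ for the query set of the learner under discussion when its conjecture is $e$ and it reads $x$.

#### Stage 1, the class

There are five disjoint sorts of ordinary examples:

- *targets* $y_j$, forming a set $Y$;
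- *pointers* $a_{j,m}$, forming a set $A$, where $a_{j,m}$ points to $y_j$;
- *signals* $z_i$, forming a set $Z$;
- *labels* $b_F$, one for each finite $F\subseteq Y$;
- *keys* $k(c,\tau,B)$, where $c,B\in\mathbb N$ and $\tau$ is a finite sequence of pauses and examples of the first four sorts.

Examples are compared by their code numbers. For finite $F\subseteq Y$, put
$$
U_F=F\cup A\cup Z\cup\{b_F\}.
$$

The construction for a key $k=k(c,\tau,B)$ enumerates sets $L_k$ and $K_k$. Write $N=N_c$.

*Initialization.* Enumerate $\operatorname{ct}(\tau k)$ into both sets. Find the least $r$ with $N(\tau k\#^{r+1})=N(\tau k\#^r)$, and put
$$
\rho=\tau k\#^r,\qquad h=N(\tau k\#^r),\qquad e_1=N(\tau).
$$
Let $D$ be the set of all numbers queried on $\tau k\#^{r+1}$. Further pauses repeat the last step. So $N$ converges to $h$ on $\tau k\#^\infty$ and queries only members of $D$ there.

Choose a signal $z\notin D\cup\operatorname{ct}(\tau)$. Let $T$ be the number of computation steps used so far. Set $Y^*=A^*=\emptyset$.

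*Each round.* Put $e=N(\rho)$. Search for a target $y=y_j$ and a pointer $a=a_{j,m}$ such that:

1. both exceed $B$, $T$, and all members of $\operatorname{ct}(\rho)\cup D\cup Q(e,\#)$;
2. $y\notin Q(e_1,x)$ for every $x\in A^*\cup\{z\}$;
3. $Q(e_1,a)\cap Y^*=\emptyset$;
4. $a\notin Q(e,y)$.

If $N(\rho x)\ne e$ for some $x\in\{\#,y,a\}$, append one such $x$ to $\rho$. If $x$ is an example, enumerate it into both sets and add it to $Y^*$ or $A^*$ according to its sort. Then begin another round.

Otherwise enumerate $z$ into $L_k$, enumerate $a$ and $y$ into $K_k$, and halt.

If the construction never halts, then $L_k=K_k$. In every case where $z$ is defined, $z\notin K_k$.

Let $\mathcal L$ consist of $Y$, all the sets $U_F$, and all the sets $L_k$ and $K_k$.

#### Stage 2, one query suffices

The learner $M$ has three modes.

*Idle.* It conjectures $Y$ and ignores targets, signals and pauses. Any other example puts it in the watching mode and is processed there.

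*Watching.* It notes the first label and the first key that it reads. It also notes every target that it reads. On a pointer $a_{j,m}$, it asks whether $y_j$ has appeared, and notes $y_j$ if so. It conjectures $L_k$ if it has noted a key $k$. Otherwise it conjectures $U_F$ if it has noted $b_F$, and $Y$ if it has noted neither.

*Alerted.* It enters this mode once it has noted a key $k=k(c,\tau,B)$ and a target $y\notin\operatorname{ct}(\tau)$. It stops collecting targets and runs the construction for $k$ for $y$ steps to find $z$. If this fails, it keeps $L_k$ forever. Otherwise it conjectures $K_k$ and asks about $z$ at every subsequent step. On the first positive answer, it switches to $L_k$ forever.

This learner is total and asks at most one query per step. It learns $Y$. It learns each $U_F$, which has only finitely many targets and no key.

Consider a text for $L_k$ or $K_k$. Every target in these languages outside $\operatorname{ct}(\tau)$ exceeds $T$, so an alerted learner finds $z$.

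On $L_k$, if $M$ is never alerted, it notes only finitely many targets and converges to $L_k$. If it is alerted and the construction never halts, it converges to $K_k=L_k$. If it is alerted and the construction halts, then $z$ appears and $M$ converges to $L_k$.

It remains to consider $K_k$ when the construction halts. This language contains the final pair $a,y$. If $y$ first appears while $M$ is watching, it is noted. If it first appears while $M$ is idle, then $a$ comes later, and $y$ is noted then unless $M$ is already alerted. In every case $M$ is eventually alerted. Since $z\notin K_k$, it converges to $K_k$.

#### Stage 3, a key for the rival

Suppose $N=N_c$ learns $\mathcal L^+$ with at most $n$ queries per step. By Lemma 2, choose a locking sequence $\tau_0$ for $Y$, and put $F=\operatorname{ct}(\tau_0)$. Extend it to a locking sequence $\tau=\tau_0\tau_1$ for $U_F$. Put $e_1=N(\tau)$.

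Call a finite set $E\subseteq Y$ *guarded* if the following holds for all but finitely many $j$:
$$
Q(e_1,a_{j,m})\cap E\ne\emptyset\quad\text{for all but finitely many }m.
$$
The empty set is not guarded. There cannot be $n+1$ pairwise disjoint guarded sets, since some single query set would meet them all.

Choose a maximal family of pairwise disjoint guarded sets, and let $B$ bound all their members. Then no finite set of targets above $B$ is guarded. Take $k=k(c,\tau,B)$.

**Claim.** *The construction for $k$ halts.*

*Proof.* The initialization ends. Otherwise $L_k=\operatorname{ct}(\tau k)$, and $N$ fails to converge on its text $\tau k\#^\infty$.

In each round, $Y^*$ lies above $B$ and is not guarded. So there are infinitely many $j$ for which infinitely many $m$ satisfy condition 3. Choose such a $j$ for which $y_j$ satisfies conditions 1 and 2. Then choose such an $m$ for which $a_{j,m}$ satisfies conditions 1 and 4. Thus the search succeeds.

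Finally, infinitely many rounds would produce a text for $L_k$ with infinitely many changes of conjecture. ∎

#### Stage 4, the U-shape

Let $\rho,e,y,a,Y^*,A^*$ have their final values. Then
$$
L_k=\operatorname{ct}(\tau k)\cup Y^*\cup A^*\cup\{z\},
\qquad
K_k=\operatorname{ct}(\rho)\cup\{a,y\}.
$$

**Claim.** $W_h=L_k$.

*Proof.* Let $\mathbf y$ and $\mathbf a$ list $Y^*$ and $A^*$. Consider the following text for $L_k$:
$$
\tau_0\,\mathbf y\,\tau_1\,z\,\mathbf a\,k\,\#^\infty.
$$
Since $\tau_0$ is locking for $Y$, the conjecture after $\tau_0\mathbf y$ is $N(\tau_0)$.

Compare the next part of the run with the run on $\tau_0\tau_1z\mathbf a$. In that run, the queries during $\tau_1$ belong to $D$, which is disjoint from $Y^*$. The conjecture then remains $e_1$, because $\tau$ is locking for $U_F$. The remaining queries therefore lie in the sets $Q(e_1,x)$ for $x\in A^*\cup\{z\}$.

None of these sets meets $Y^*$. Condition 2 covers $z$ and every pointer added before a given target. Condition 3 covers every pointer added after it. The two runs thus receive the same answers, and the conjecture just before $k$ is $e_1$.

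From $k$ onward, compare with the run on $\tau k\#^\infty$. All its queries lie in $D$, which is disjoint from $Y^*\cup A^*\cup\{z\}$. These runs also agree. Hence $N$ converges to $h$ on a text for $L_k$. ∎

**Claim.** $W_e=K_k$.

*Proof.* Consider the text $\rho\,a\,y\,\#^\infty$ for $K_k$. The halting rule gives
$$
N(\rho a)=N(\rho y)=N(\rho\#)=e.
$$
By condition 4, the presence of $a$ does not affect the step on $y$. By condition 1, neither example affects a step on a pause. So the conjecture remains $e$ forever. ∎

The sequence $\tau k\#^r$ is a prefix of $\rho$, and $\operatorname{ct}(\rho)\subseteq L_k$. The conjectures after these two sequences are $h$ and $e$. Since $z\in L_k\setminus K_k$, the learner is U-shaped on $L_k$. ∎

### A.3 Proof of Theorem 3

Here the $N_c$ are iterative learners with a counter.

#### Stage 1, the class

For each $c$, there are *probes* $x_1,x_2,\ldots$ and disjoint infinite decidable *pools* $P_0,P_1,\ldots$ of other examples. All these examples are tagged with $c$. Write $N=N_c$.

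The construction keeps two sequences $\sigma,\sigma'$ of equal length, initially empty. It enumerates $\operatorname{ct}(\sigma)$ into $L_c$. Examples in $\operatorname{ct}(\sigma')\setminus\operatorname{ct}(\sigma)$ are called *hidden*.

To *hide $T$ examples from $P_i$*, go through the members $p$ of $P_i$ in order, considering each once.

- If $N(\sigma p)=N(\sigma\#)=N(\sigma)$, append $\#$ to $\sigma$ and $p$ to $\sigma'$.
- Otherwise append to both sequences an item of $\{p,\#\}$ that changes the conjecture.

Stop when $T$ members of $P_i$ are hidden.

The construction first hides one example from $P_0$. It then performs rounds $i=1,2,\ldots$, each with three steps.

1. **Trial $i$.** Enumerate $K_{c,i}=\operatorname{ct}(\sigma')\cup\{x_i\}$. Search for an $r$ such that $N(\sigma x_i\#^r)$ is an index for a set containing a hidden example. If the search succeeds, let $T_i$ be the total number of computation steps used by the construction up to that point.
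2. Hide $T_i$ examples from $P_i$.
3. Append $x_i$ to both sequences.

By induction, $N$ has the same conjectures along $\sigma$ and $\sigma'$ wherever it is defined. Hidden examples never enter $L_c$.

For each $c$, put one language into $\mathcal L$. If some trial $j$ begins and never ends, use $K_{c,j}$. Otherwise use $L_c$.

#### Stage 2, a counter suffices

The learner $M$ conjectures $\emptyset$ until an example reveals $c$, and ignores examples with other tags. At time $t$, it simulates the construction for $c$ for $t$ steps.

It conjectures $L_c$ until, at some time $t$, it reads a probe $x_i$ whose trial has not ended within $t$ steps. It then notes $i$ permanently and ignores all further probes. From that time on, it notes every member of $P_i$ that it reads.

At each time $t$ from then on, it uses the first applicable rule.

1. If a noted example is hidden within $t$ steps, and some trial has begun, conjecture $K_{c,j}$, where $j$ is the last trial begun within $t$ steps.
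2. If trial $i$ has not ended within $t$ steps, conjecture $K_{c,i}$.
3. Conjecture $L_c$.

This learner is total.

Consider a text for $L_c$. If $M$ never notes a probe, it converges to $L_c$. If it notes $x_i\in L_c$, then round $i$ was completed. So trial $i$ ended, and $L_c\cap P_i$ is finite and contains no hidden example. The notes stabilize and rule 3 eventually always applies.

Now consider a text for $K_{c,j}$, where trial $j$ never ends. This language is finite, so the notes stabilize. Since $x_j$ appears, $M$ notes some probe $x_i$ with $i\le j$.

If $i=j$, the language contains no member of $P_j$, and rule 2 applies forever.

If $i<j$, the probe was noted at a time $t<T_i$. The language contains $T_i$ hidden members of $P_i$, so one of them first appears after time $t$ and is noted. Rule 1 therefore eventually always applies. Since $j$ is the last trial ever begun, $M$ converges to $K_{c,j}$.

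Thus $M$ learns $\mathcal L$.

#### Stage 3, the U-shape

Suppose $N=N_c$ learns $\mathcal L^+$.

**Claim.** *Every round is completed.*

*Proof.* Suppose trial $i$ never ends. Then $K_{c,i}\in\mathcal L$, so $N$ converges to an index for it on the text $\sigma'x_i\#^\infty$. It has the same conjectures on $\sigma x_i\#^\infty$, since $\sigma$ and $\sigma'$ have equal length and lead to the same conjecture. But $K_{c,i}$ contains the example hidden from $P_0$. So the search succeeds, a contradiction.

Suppose instead that some hiding step never ends. Then $L_c\in\mathcal L$, and only finitely many members of the current pool are hidden. Every other iteration changes the conjecture. The limit of $\sigma$ is therefore a text for $L_c$ on which $N$ does not converge, again a contradiction. ∎

It follows that $L_c\in\mathcal L$, that $L_c$ contains every probe, and that the limit of $\sigma$ is a text for $L_c$. Choose a round $i$ that begins after $N$ has converged on this text. Let $\sigma_i$ be the value of $\sigma$ at the start of that round. Then $N(\sigma_i)$ is an index for $L_c$.

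Trial $i$ finds an $r$ such that $N(\sigma_i x_i\#^r)$ is an index for a set containing a hidden example. That set differs from $L_c$, while
$$
\operatorname{ct}(\sigma_i x_i\#^r)\subseteq L_c.
$$
Hence $N$ is U-shaped on $L_c$. ∎
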